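\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Catalysts and real rank zero]{Catalysts in refinement monoids and\\
C*-algebras of real rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L80, 20M14; Secondary 06F05, 19A49, 46L05}
\keywords{Real rank zero, non-stable K-theory, Riesz refinement,
realization problem, simple monoid, catalyst, Squier complex}

\begin{abstract}
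We show that the realization problem for C*-algebras of real rank
zero has a negative answer, even for countable simple monoids. The
monoid $V(A)$ of such an algebra is known to be conical and to have
the Riesz refinement property. We prove that it satisfies a further
elementary condition, involving nine elements and five equations,
which reflects the vanishing of commutators in $K_1$. We then
construct countable simple conical refinement monoids in which this
condition fails. One of them has the rationals as its ordered
Grothendieck group, and another contains both finite and infinite
nonzero elements. The construction rests on a study of the ways in
which an equation can be derived from a presentation of an abelian
monoid: freely adjoining refinements never identifies two derivations
that were distinct before.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intr}

Our purpose is to exhibit countable simple refinement monoids that do
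not occur in the non-stable K-theory of C*-algebras of real rank
zero. We first describe the problem and what was known about it. The
middle sections of the paper deal only with abelian monoids, and
C*-algebras return in the last section.

For a C*-algebra $A$, let $V(A)$ be the monoid of Murray--von Neumann
equivalence classes of projections in matrix algebras over~$A$. For
several classes of inductive limits, the range of this invariant is
described by a short list of elementary axioms. This was done for AF
algebras by Effros, Handelman, and Shen~\cite{EHS}, for limits of
finite products of matrix algebras over Cuntz algebras by Goodearl,
Pardo, and Wehrung~\cite{GPW}, and for a larger class of limits by
Pardo and Wehrung~\cite{PW}. Each list is built around the Riesz
refinement property. Indeed, all these algebras have real rank zero,
and $V(A)$ is a conical refinement monoid whenever $A$ has real rank
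zero \cite{Zhang}, \cite[Lemma~2.3]{AP}. It is countable if $A$ is
separable.

The \emph{realization problem\/} asks whether every countable conical
refinement monoid arises in this way. There are parallel problems for
von Neumann regular rings and for exchange rings; see \cite{Ara} for
a survey and \cite{ABCPV} for recent work. Ara, Bosa, and
Pardo~\cite{ABP} realized all finitely generated conical refinement
monoids by regular rings. Wehrung found a monoid of cardinality
$\aleph_2$ that no regular ring realizes~\cite{WeNM}, and one of
cardinality $\aleph_3$ that is realized by an exchange ring but by no
C*-algebra of real rank zero~\cite{WeLD}. The countable problem is
listed as open, for all three classes, in the introduction
of~\cite{AG}.

For C*-algebras, one easy obstruction has to be set aside. Suppose
that $A$ has real rank zero and $V(A)=\langle a,c\mid c+a=c\rangle$,
and let $I$ be the ideal corresponding to~$a$. Then $A/I$ is an
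algebra of compact operators, so that $K_1(A/I)=0$ and the map
$K_0(I)\to K_0(A)$ is injective. This is absurd, because $a$
generates $K_0(I)\cong\ZZ$ and vanishes in $K_0(A)$. The argument
needs a proper ideal and an elementary quotient, and so it leaves the
central case untouched:
\begin{quote}\em
Is every countable simple conical refinement monoid isomorphic to
$V(A)$ for some C*-algebra $A$ of real rank zero?
\end{quote}
We prove that the answer is no (Theorem~\ref{T:Main}). The failure
cannot be detected in $K_0$, since one of our examples has the same
ordered Grothendieck group as the universal UHF algebra.

The new constraint concerns \emph{catalysts\/}, by which we mean
elements $c$ that make an equation $a+c=b+c$ hold. Suppose that
$a+c=b+c$ and $a+c'=b+c'$ are both derived from a given set of
relations in $V(A)$, and that each relation is used the same net
number of times in the two derivations. The derivations then yield
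unitaries with the same class in $K_1$. Using a theorem of
Lin~\cite{Lin93}, we show that real rank zero forces the existence of
a third catalyst $e$ with $e\le c$ and $e\le a+c'$
(Theorem~\ref{T:Catalyst}). In a general refinement monoid the order
in which the relations are applied can matter, and a commutator can
stand in the way of~$e$.

Our argument uses the involution in an essential way. It does not
settle the realization problem for regular rings or for exchange
rings.

\section{Background}\label{S:Back}

\subsection*{Monoids}
Our monoids are abelian and are written additively. We write $x\le y$
when $x+z=y$ for some~$z$. A monoid $M$ is \emph{conical\/} if
$x+y=0$ implies $x=y=0$. It is a \emph{refinement monoid\/} if for
every equation $a_1+a_2=b_1+b_2$ in $M$ there are $z_{ij}\in M$ with
$a_i=z_{i1}+z_{i2}$ and $b_j=z_{1j}+z_{2j}$. In a conical monoid,
such elements obviously exist when one of the four terms is zero. A
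nonzero conical monoid is \emph{simple\/} if for all $x\ne0$ and all
$y$ there is a positive integer $m$ with $y\le mx$. An element $x$ is
\emph{finite\/} if $x+y=x$ implies $y=0$, and \emph{infinite\/}
otherwise. A \emph{catalyst\/} for a pair $(a,b)$ is an element $c$
such that $a+c=b+c$.

\subsection*{Presentations}
The elements of the free abelian monoid $F(X)$ on a set $X$ will be
called \emph{words\/}, and $v$ is a \emph{subword\/} of $w$ if
$v\le w$ in $F(X)$. A \emph{presentation\/} $P$ consists of a finite
set $X$ of generators and a finite set of relations. Each relation
has a name and an orientation, and is written
$\lambda\colon s\to t$, where $s$ and $t$ are \emph{nonzero\/} words.
We denote by $M(P)$ the quotient of $F(X)$ by the congruence
generated by all the pairs $(s,t)$. The word $0$ is congruent only to
itself. Hence $M(P)$ is conical, and nonzero words have nonzero
images in it.

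\subsection*{C*-algebras}
Let $A$ be a C*-algebra, represented faithfully on a Hilbert space.
A \emph{projection\/} means a projection in some $M_n(A)$. A
\emph{map\/} $u\colon p\to q$ between projections is a rectangular
matrix over $A$ with $u=qup$. It is a \emph{unitary\/} if $u^*u=p$
and $uu^*=q$. Thus $[p]=[q]$ in $V(A)$ if and only if there is a
unitary $p\to q$. The maps $p\to p$ form a unital C*-algebra
$pM_n(A)p$, whose unit we write as $1$ or $1_p$. We let $U_0(p)$ be
the connected component of $1$ in its unitary group. A \emph{vector
of $p$\/} is a vector in the range of~$p$.

If $A$ has real rank zero, then so does each $pM_n(A)p$, and the
self-adjoint elements with finite spectrum are dense in its
self-adjoint part~\cite{BP}. The only other result that we need is
the following.

\begin{theorem}[Lin \cite{Lin93}]\label{T:Lin}
In a unital C*-algebra of real rank zero, every unitary in the
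connected component of the identity is a norm limit of unitaries with
finite spectrum.
\end{theorem}

\section{Paths and catalysts}\label{S:Paths}

The monoid $M(P)$ records which equations follow from a presentation
$P$. We also need to record how they follow. The appropriate object
is an abelian version of the fundamental groupoid of the Squier
complex~\cite{GS}, and a reversible version of the category of
computations of a Petri net~\cite{MM}.

For a relation $\lambda\colon s\to t$ and a word $n$, the
\emph{move\/} $\lambda+n$ is a formal arrow from $s+n$ to $t+n$. Let
$\cG(P)$ be the groupoid whose objects are the words, and which is
generated by the moves, subject to the \emph{square relations\/}
\begin{equation}\label{Eq:Square}
(\lambda+s'+n)(\lambda'+t+n)=(\lambda'+s+n)(\lambda+t'+n)
\end{equation}
for all relations $\lambda\colon s\to t$ and
$\lambda'\colon s'\to t'$ and all words~$n$. Arrows of $\cG(P)$ are
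composed from left to right. Equation \eqref{Eq:Square} says that two
relations can be applied in either order, provided that there is room
to apply both at once.

Two words are \emph{joined\/} if there is an arrow between them,
which happens exactly when they have the same image in $M(P)$. Adding
a fixed word $m$ to all objects and moves defines a functor
$f\mapsto f+m$, and we call $f+m$ a \emph{translate\/} of~$f$. Since
$F(X)$ is cancellative, a translate of a given arrow is determined by
its source. The \emph{net count\/} of $\lambda$ in an arrow is the
number of forward uses of $\lambda$ minus the number of backward
uses. It is well defined, because it is the same on the two sides
of~\eqref{Eq:Square}.

\begin{lemma}\label{L:Interchange}
For any arrows $f\colon a\to b$ and $g\colon c\to d$ in $\cG(P)$,
\[
(f+c)(g+b)=(g+a)(f+d).
\]
\end{lemma}

\begin{proof}
If $f$ and $g$ are moves, this is \eqref{Eq:Square}. For fixed $g$,
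the arrows $f$ that satisfy the equation are closed under composites
and inverses. The same holds with the roles of $f$ and $g$ exchanged.
\end{proof}

We write $f\oplus g$ for the arrow $a+c\to b+d$ in
Lemma~\ref{L:Interchange}. By the lemma, $\oplus$ is commutative. It
is also associative, since either bracketing of $f\oplus g\oplus h$
is a composite of translates of $f$, $g$, $h$ in this order. When
there is enough room, therefore, only net counts matter.

\begin{lemma}\label{L:Stable}
Let $f\colon a\to a$ be an arrow in which every relation has net
count zero. Then $f+m$ is an identity arrow for some word~$m$.
\end{lemma}

\begin{proof}
Write $f$ as a composite of translates of arrows
$\eps_i\colon s_i\to t_i$, for $i=1,\dots,k$, where each $\eps_i$ is
a relation or the inverse of one. Put $m=s_1+\dots+s_k$. Both $f+m$
and $(\eps_1\oplus\dots\oplus\eps_k)+a$ start at $a+m$ and are
composites of translates of $\eps_1,\dots,\eps_k$ in this order, so
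they are equal. By hypothesis, the $\eps_i$ can be grouped into pairs
$\lambda$, $\lambda^{-1}$. For $\lambda\colon s\to t$, the arrow
$\lambda\oplus\lambda^{-1}=(\lambda+t)(\lambda+t)^{-1}$ is an
identity.
\end{proof}

The next lemma will let us rule out catalysts that lie below two
given elements. Its conclusion does not mention the catalyst, and
this is what makes it usable in an inductive construction.

\begin{lemma}\label{L:Common}
Let $a$, $b$, $c$, $d$ be words. Assume that the pair $(a,b)$ has a
catalyst $e$ in $M(P)$ with $e\le c$ and $e\le d$ in $M(P)$. Then
there are arrows $f\colon a+c\to b+c$ and $g\colon a+d\to b+d$ such
that $f+d=g+c$.
\end{lemma}

\begin{proof}
Represent $e$ by a word. There are words $c_1$, $d_1$ and arrows
\[
h\colon a+e\to b+e,\qquad k\colon c\to e+c_1,\qquad
l\colon d\to e+d_1.
\]
Set $f=(k+a)(h+c_1)(k+b)^{-1}$ and $g=(l+a)(h+d_1)(l+b)^{-1}$.
Lemma~\ref{L:Interchange}, applied to $f$ and $l$, gives
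\[
f+d=(l+a+c)(f+e+d_1)(l+b+c)^{-1}.
\]
Put $j=k\oplus l=(l+c)(k+e+d_1)$. Substituting the definition of $f$,
we obtain
\[
f+d=(j+a)(h+e+c_1+d_1)(j+b)^{-1}.
\]
The right hand side is unchanged when $(c,c_1,k)$ and $(d,d_1,l)$ are
exchanged, and so it also equals $g+c$.
\end{proof}

\section{The commutator condition}\label{S:Com}

We now state the elementary condition that separates the monoids
$V(A)$ from general refinement monoids.

\begin{definition}
A monoid $M$ satisfies the \emph{commutator condition\/}, abbreviated
(com), provided that whenever $c$, $x_0$, $x_1$, $y_0$, $y_1$,
$t_1,\dots,t_4\in M$ satisfy
\begin{equation}\label{Eq:Five}
\begin{gathered}
x_0+c=x_1+c,\qquad y_0+c=y_1+c,\\
x_1+t_1=y_0+t_2,\qquad y_1+t_2=x_1+t_3,\qquad x_0+t_3=y_1+t_4,
\end{gathered}
\end{equation}
there exists $e\in M$ such that
\[
e\le c,\qquad e\le x_0+x_1+y_1+t_1,\qquad x_0+t_1+e=y_0+t_4+e.
\]
\end{definition}

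Let $P_0$ be the presentation with these nine generators and the five
relations \eqref{Eq:Five}. We orient the relations from left to right
and call them $\xi$, $\eta$, $\omega_1$, $\omega_2$, $\omega_3$, in
the order listed. For the rest of this section and the next, fix the
words
\[
a=x_0+t_1,\qquad b=y_0+t_4,\qquad d=a+x_1+y_1,\qquad w=a+c+d.
\]

There are two ways to pass from $a$ to $b$ in $P_0$. In the presence
of $c$, which we omit from the display, there is the path
\begin{equation}\label{Eq:Long}
\begin{aligned}
x_0+t_1&\xrightarrow{\ \xi\ }x_1+t_1
\xrightarrow{\ \omega_1\ }y_0+t_2
\xrightarrow{\ \eta\ }y_1+t_2
\xrightarrow{\ \omega_2\ }x_1+t_3\\
&\xrightarrow{\ \xi^{-1}}x_0+t_3
\xrightarrow{\ \omega_3\ }y_1+t_4
\xrightarrow{\ \eta^{-1}}y_0+t_4
\end{aligned}
\end{equation}
from $a+c$ to $b+c$. In the presence of $x_1+y_1$, there is the path
\begin{equation}\label{Eq:Short}
\begin{aligned}
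a+x_1+y_1&\xrightarrow{\ \omega_1\ }x_0+y_0+y_1+t_2
\xrightarrow{\ \omega_2\ }x_0+x_1+y_0+t_3\\
&\xrightarrow{\ \omega_3\ }b+x_1+y_1.
\end{aligned}
\end{equation}
The two paths have the same net counts, but the first one contains a
commutator of $\xi$ and $\eta$. Each of these relations needs a copy
of $c$, and only one copy is available, so the commutator cannot be
removed. We express this in a form that can be carried along to
larger presentations.

\begin{definition}
A presentation $P$ containing $P_0$ is \emph{admissible\/} if
\begin{itemize}
\item[(A1)] Only finitely many words are joined to $w$ in $\cG(P)$.
\item[(A2)] There are no arrows $f\colon a+c\to b+c$ and
$g\colon a+d\to b+d$ in $\cG(P)$ such that $f+d=g+c$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:P0}
The presentation $P_0$ is admissible.
\end{proposition}

\begin{proof}
Every move preserves the length of a word, whence (A1).

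Every move also preserves the number of occurrences of~$c$. Let $\cG_1$
be the full subgroupoid of $\cG(P_0)$ on the words in which $c$
occurs exactly once. Define a functor $\varphi$ from $\cG_1$ to the
free (non-abelian) group on $\xi$ and $\eta$ by the rules
\[
\varphi(\xi+n)=\xi,\qquad \varphi(\eta+n)=\eta,\qquad
\varphi(\omega_i+n)=1.
\]
If a square relation \eqref{Eq:Square} lies in $\cG_1$, then $c$
occurs only once in $s+s'+n$, and so at least one of $\lambda$,
$\lambda'$ is an $\omega_i$. Therefore $\varphi$ is well defined.

Inspection of \eqref{Eq:Five} shows that the only moves that begin or
end at one of the eight words in \eqref{Eq:Long} are the seven moves
displayed there. These form a tree. Hence \eqref{Eq:Long} is the only
arrow $f\colon a+c\to b+c$, and
$\varphi(f+d)=\xi\eta\xi^{-1}\eta^{-1}\ne1$. On the other hand, $c$
does not occur in $a+d$, so any arrow $g\colon a+d\to b+d$ uses only
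the relations $\omega_i$, and $\varphi(g+c)=1$. This proves (A2).
\end{proof}

\section{Adjoining refinements}\label{S:Ref}

We shall enlarge $P_0$ step by step, preserving admissibility, until
the resulting monoid is a simple refinement monoid. Two kinds of step
are needed. The first adjoins a relation that is too large to
interfere with~$w$.

\begin{lemma}\label{L:Remote}
Let $P$ be admissible. Let $P'$ be obtained from $P$ by adjoining
finitely many generators and at most one relation. Assume that
neither side of the new relation is a subword of any word joined to
$w$ in $\cG(P)$. Then $P'$ is admissible.
\end{lemma}

\begin{proof}
The new relation gives no move at any word joined to $w$ in $\cG(P)$.
Thus the connected component of $w$ has the same objects, the same
moves, and the same square relations in $\cG(P')$ as in $\cG(P)$.
This gives (A1). If $f$ and $g$ violated (A2) in $\cG(P')$, then
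paths representing $f+d$ and $g+c$ would lie in this component.
Hence they would use only relations of $P$, and $f+d=g+c$ would hold
in $\cG(P)$.
\end{proof}

The second kind of step adjoins a refinement. Let $P$ be any
presentation, and let $a_1$, $a_2$, $b_1$, $b_2$ be nonzero words
such that $a_1+a_2$ is joined to $b_1+b_2$. Form $P'$ by adjoining
generators $z_{ij}$ and relations
\begin{equation}\label{Eq:Refine}
\alpha_i\colon a_i\to z_{i1}+z_{i2},\qquad
\beta_j\colon z_{1j}+z_{2j}\to b_j\qquad(i,j=1,2).
\end{equation}
Repeated use of this operation is the standard way to embed a monoid
in a refinement monoid; see Wehrung~\cite{WeEmb}. We need to know
that it is harmless for arrows as well as for elements. The choice of
a minimum in the proof below is a one-step form of the game argument
of Marks~\cite{Marks}, which also suggested our example.

Call the words and moves of $P$ \emph{old\/}. Every word of $P'$ has
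the form $n+\sum m_{ij}z_{ij}$ with $n$ old, and we call it
\emph{balanced\/} if $m_{11}+m_{22}=m_{12}+m_{21}$. The relations
\eqref{Eq:Refine} change the matrix $(m_{ij})$ by a row or a column
of ones. Hence the balanced words are the objects of a union $\cG'$
of connected components of $\cG(P')$, and they include all old words.

\begin{proposition}\label{P:Retract}
There is a functor $\rho\colon\cG'\to\cG(P)$ such that
\begin{itemize}
\item[(a)] $\rho$ fixes all old words and old moves.
\item[(b)] $\rho(f+n)=\rho(f)+n$ for all arrows $f$ and all old
words~$n$.
\item[(c)] $\rho$ is finite-to-one on objects.
\end{itemize}
\end{proposition}

\begin{proof}
Fix an arrow $\gamma\colon a_1+a_2\to b_1+b_2$ in $\cG(P)$. The two
rows of the matrix of a balanced word differ by a constant vector.
Hence there are unique nonnegative integers $p_i$ and $q_j$ such that
\[
m_{ij}=p_i+q_j\qquad\text{and}\qquad\min(p_1,p_2)=0.
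\]
Note that $q_j=\min(m_{1j},m_{2j})$. Define
\[
\rho\Bigl(n+\sum m_{ij}z_{ij}\Bigr)
=n+p_1a_1+p_2a_2+q_1b_1+q_2b_2.
\]
Since the $a_i$ and $b_j$ are nonzero, (c) holds.

We next define $\rho$ on a move in $\cG'$. Let $p_i$, $q_j$ be the
integers attached to its source.
\begin{itemize}
\item[(1)] A move $\lambda+v$, where $\lambda$ is a relation of $P$,
is sent to $\lambda+\rho(v)$.
\item[(2)] A move using $\beta_j$ lowers $q_j$ by one, adds $b_j$ to
the old part, and leaves the other three integers unchanged. Its
source and target have the same image, and we send it to an identity
arrow.
\item[(3)] Consider a move using $\alpha_i$, and let $i'$ be the
other index. If $p_{i'}=0$, the move raises $p_i$ by one, removes
$a_i$ from the old part, and leaves the other three integers
unchanged. Again we send it to an identity arrow.
\item[(4)] If instead $p_{i'}>0$, then $p_i=0$. The move removes
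$a_i$ from the old part, lowers $p_{i'}$ by one, and raises both
$q_1$ and $q_2$ by one. The images of its source and target are
therefore $a_1+a_2+r$ and $b_1+b_2+r$ for some old word~$r$. We send
the move to $\gamma+r$.
\end{itemize}

We must check the square relations. A square formed from two
relations of $P$ is sent to a square relation of $\cG(P)$.

Consider a square formed from a relation $\lambda\colon s\to t$ of
$P$ and a new relation. Since $\lambda$ does not alter the matrix
$(m_{ij})$, the two new moves in the square fall under the same case.
In cases (2) and (3), both sides of the square are sent to translates
of $\lambda$ with the same source, and these are equal. In case (4),
the source of the square has the form
$s+a_i+n+\sum m_{kl}z_{kl}$ with $p_{i'}>0$. Its image is
$s+a_1+a_2+r$ for some old word $r$, and by
Lemma~\ref{L:Interchange} both sides are sent to
$(\lambda\oplus\gamma)+r$.

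Finally, consider a square formed from two new relations. Each side
is sent to a composite of translates of $\gamma$, and such a
composite is determined by its source and the number of its factors.
In cases (2), (3), (4), the quantity $p_1+p_2$ changes by $0$, $1$,
$-1$, respectively. The two sides of the square have the same
endpoints and use the relations $\alpha_i$ equally often.
Consequently, they contain the same number of moves of type (4), and
their images are equal.

Thus $\rho$ is a functor. Properties (a) and (b) are immediate from
its definition.
\end{proof}

\begin{corollary}\label{C:Refine}
If $P$ is admissible, then so is $P'$.
\end{corollary}

\begin{proof}
The functor $\rho$ maps the words joined to $w$ in $\cG(P')$ to words
joined to $w$ in $\cG(P)$, and it is finite-to-one. This gives (A1).
If $f$ and $g$ violated (A2) in $\cG(P')$, then $\rho(f)$ and
$\rho(g)$ would have the same endpoints as $f$ and $g$, and would
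satisfy $\rho(f)+d=\rho(g)+c$.
\end{proof}

We can now build the examples.

\begin{theorem}\label{T:Monoids}
There are countable simple conical refinement monoids $M$ and $M'$
which do not satisfy \textup{(com)} and which have the following
further properties.
\begin{itemize}
\item[(a)] There is a surjective homomorphism $\mu\colon M\to\QQ^+$
such that $\mu(x)>0$ for all $x\ne0$, and such that $\mu(x)=\mu(y)$
if and only if the pair $(x,y)$ has a catalyst. In particular, the
ordered Grothendieck group of $M$ is $(\QQ,\QQ^+)$.
\item[(b)] $M'$ contains a nonzero finite element $c$ with $2c=3c$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We construct admissible presentations
$P_0\subseteq P_1\subseteq\cdots$. At the same time, we assign a
positive rational \emph{weight\/} $\mu(x)$ to each generator $x$, in
such a way that the two sides of every relation have equal total
weight. The generators of $P_0$ are given weight~$1$. To pass from
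$P_k$ to $P_{k+1}$, we carry out one task of one of the following
four types.
\begin{itemize}
\item[(i)] Given nonzero words $a_1$, $a_2$, $b_1$, $b_2$ with
$a_1+a_2$ joined to $b_1+b_2$, adjoin the generators and relations
\eqref{Eq:Refine}. Put $\mu(z_{ij})=\mu(a_i)\mu(b_j)/\mu(a_1+a_2)$.
\item[(ii)] Given generators $x$ and $y$, adjoin a generator $x'$ and
a relation $mx\to y+x'$. Put $\mu(x')=m\mu(x)-\mu(y)$.
\item[(iii)] Given words $v$ and $v'$ of equal weight, adjoin a
relation $v+mc\to v'+mc$.
\item[(iv)] Given a positive rational number, adjoin a generator of
that weight.
\end{itemize}
In (ii) and (iii), we choose the integer $m$ larger than the length
of every word joined to $w$ in $\cG(P_k)$, which is possible by (A1).
In (ii), we also require that $m\mu(x)>\mu(y)$. Then $P_{k+1}$ is
admissible, by Corollary~\ref{C:Refine} in case (i) and by
Lemma~\ref{L:Remote} in the other cases.

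Only countably many tasks are available at each stage, and a task
that is available at one stage remains available later. By a diagonal
enumeration, we arrange that every task which ever becomes available
is eventually carried out. Let $M$ be the direct limit of the monoids
$M(P_k)$. It is countable, and the weights define a homomorphism
$\mu\colon M\to\QQ^+$ that is positive on nonzero elements. Thus $M$
is conical.

Every equation in $M$ comes from an equation in some $M(P_k)$, and so
the tasks (i) make $M$ a refinement monoid. Every nonzero element of
$M$ dominates a generator, and so the tasks (ii) make $M$ simple. The
tasks (iii) and (iv) give the remaining properties of~$\mu$.

The nine generators of $P_0$ satisfy \eqref{Eq:Five} in~$M$. If $M$
satisfied (com), then $(a,b)$ would have a catalyst $e\in M$ with
$e\le c$ and $e\le d$. This amounts to three equations, which would
already hold in some $M(P_k)$. By Lemma~\ref{L:Common}, that
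contradicts (A2) for~$P_k$.

(b) Each word joined to $w$ in $\cG(P_0)$ contains $c$ exactly once.
By Lemma~\ref{L:Remote}, we may therefore begin by adjoining the
relation $2c\to3c$. Now repeat the construction without weights,
using only tasks of types (i) and (ii), and let $M'$ be the limit. It
is conical because each $M(P_k)$ is conical and nonzero words never
become zero. As before, it is a countable simple refinement monoid in
which (com) fails. If $c+y=c$ in $M'$ for some nonzero word $y$, then
at some stage all the words $w+my$ would be joined to $w$, contrary
to (A1). Hence $c$ is finite.
\end{proof}

\section{Real rank zero}\label{S:RR0}

It remains to prove that $V(A)$ satisfies (com) when $A$ has real
rank zero. We first recall the familiar fact that the transfer
function of a unitary system is unitary on the circle. It allows us
to cancel a projection on which a unitary has no approximate fixed
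vectors.

\begin{lemma}\label{L:Feedback}
Let $A$ be a C*-algebra, and let
\[
u=\begin{pmatrix}u_{11}&u_{12}\\u_{21}&u_{22}\end{pmatrix}
\colon p\oplus s\longrightarrow q\oplus s
\]
be a unitary such that $1-u_{22}\colon s\to s$ is invertible. Then
\[
v=u_{11}+u_{12}(1-u_{22})^{-1}u_{21}
\]
is a unitary $p\to q$.
\end{lemma}

\begin{proof}
Put $g=(1-u_{22})^{-1}u_{21}$. Then
$u\bigl(\begin{smallmatrix}1\\g\end{smallmatrix}\bigr)
=\bigl(\begin{smallmatrix}v\\g\end{smallmatrix}\bigr)$. Since
$u^*u=1$, we get $1+g^*g=v^*v+g^*g$, that is, $v^*v=1$. The same
formula, applied to $u^*$, produces $v^*$, and so $vv^*=1$.
\end{proof}

Lin used Theorem~\ref{T:Lin} to show that a stably trivial unitary in
an algebra of real rank zero is already trivial
\cite[Lemma~2.2]{Lin96}. The next proposition may be viewed as a
relative form of that result.

\begin{proposition}\label{P:Relative}
Let $A$ be a C*-algebra of real rank zero, and let
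\[
u\colon p\oplus r\to q\oplus r,\qquad
u'\colon p\oplus r'\to q\oplus r'
\]
be unitaries. Let $w_0$ be the unitary of
$p\oplus q\oplus r\oplus r'$ that acts as $u$ on $p\oplus r$ and as
$(u')^*$ on $q\oplus r'$. Assume that
$w_0\oplus1_s\in U_0(p\oplus q\oplus r\oplus r'\oplus s)$ for some
projection~$s$. Then there is a subprojection $e$ of $r$ such that
\[
[e]\le[p]+[r']\qquad\text{and}\qquad[p]+[e]=[q]+[e]
\]
in $V(A)$.
\end{proposition}

\begin{proof}
The unitary $w_0\oplus(-1_s)$ is also connected to the identity. By
Theorem~\ref{T:Lin}, it is at distance less than $1/2$ from a unitary
$w_1$ with finite spectrum. After multiplying $w_1$ by a scalar close
to $1$, we may assume in addition that $1-w_1$ is invertible.

The $(s,s)$ corner of $1-w_1$ is within $1/2$ of $2\cdot1_s$, so it
has an inverse of norm at most $2/3$. Lemma~\ref{L:Feedback}, applied
to $w_1$, yields a unitary $w_2$ of $p\oplus q\oplus r\oplus r'$ with
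\[
\|w_2-w_0\|<\tfrac12+\tfrac12\cdot\tfrac23\cdot\tfrac12<1.
\]
Moreover, $1-w_2$ is the Schur complement of that corner in $1-w_1$,
and hence it is invertible. Choose $\delta>0$ such that
$\|w_2\zeta-\zeta\|\ge\delta\|\zeta\|$ for all vectors $\zeta$ of
$p\oplus q\oplus r\oplus r'$.

The restriction of $w_2$ to $p\oplus r$ has two components
\[
v\colon p\oplus r\to q\oplus r,\qquad
l\colon p\oplus r\to p\oplus r',
\]
which satisfy $v^*v+l^*l=1$. Since $\|v-u\|<1$, the map $v$ is
invertible, and so $v_0=v|v|^{-1}$ is a unitary
$p\oplus r\to q\oplus r$. We have $v_0-v=v_0(1-|v|)$ and
$(1-|v|)^2\le1-|v|^2=l^*l$, whence
$\|v_0\zeta-v\zeta\|\le\|l\zeta\|$ for all vectors $\zeta$ of
$p\oplus r$. Therefore every vector $\zeta$ of $r$ satisfies
\begin{equation}\label{Eq:Gap}
\delta\|\zeta\|\le\|v\zeta-\zeta\|+\|l\zeta\|
\le\|v_0\zeta-\zeta\|+2\|l\zeta\|.
\end{equation}

Let $k\colon r\to r$ be the $(r,r)$ corner of $v_0$, and put
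$h=2-k-k^*$. Then
$\|v_0\zeta-\zeta\|^2=\langle h\zeta,\zeta\rangle$ for all vectors
$\zeta$ of~$r$. Set $\eps=\delta^2/12$, and choose a self-adjoint map
$h_0\colon r\to r$ with finite spectrum such that $\|h-h_0\|<\eps$.
Let $e$ be the spectral projection of $h_0$ for $(-\infty,2\eps]$,
and let $e'=r-e$. Then
\[
ehe\le3\eps e=\tfrac14\delta^2e\qquad\text{and}\qquad
e'he'\ge\eps e'.
\]

By the first inequality and \eqref{Eq:Gap}, we have
$\|l\zeta\|\ge\frac14\delta\|\zeta\|$ for all vectors $\zeta$ of~$e$.
Hence $el^*le$ is invertible as a map $e\to e$, and
$le(el^*le)^{-1/2}$ is an isometry from $e$ into $p\oplus r'$. Thus
$[e]\le[p]+[r']$.

By the second inequality, the map $e'-e'ke'\colon e'\to e'$ has real
part at least $\frac12\eps e'$, and so it is invertible. Now apply
Lemma~\ref{L:Feedback} to
\[
v_0\colon(p\oplus e)\oplus e'\longrightarrow(q\oplus e)\oplus e'
\]
to obtain a unitary $p\oplus e\to q\oplus e$.
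\end{proof}

The hypothesis of Proposition~\ref{P:Relative} refers to unitaries,
but it can be guaranteed by information contained in the monoid
alone.

\begin{theorem}\label{T:Catalyst}
Let $A$ be a C*-algebra of real rank zero, let $P$ be a presentation,
and let $\pi\colon M(P)\to V(A)$ be a homomorphism. Suppose that $a$,
$b$, $c$, $c'$ are words and that
\[
f\colon a+c\to b+c,\qquad f'\colon a+c'\to b+c'
\]
are arrows in $\cG(P)$ with the same net counts. Then there exists
$e\in V(A)$ such that
\[
e\le\pi(c),\qquad e\le\pi(a+c'),\qquad \pi(a)+e=\pi(b)+e.
\]
\end{theorem}

\begin{proof}
For each generator $x$, choose a projection $p_x$ in the class
$\pi(x)$. For each word $n$, let $p_n$ be the corresponding direct
sum of the $p_x$, taken in a fixed order. We identify $p_{m+n}$ with
$p_m\oplus p_n$ by rearranging summands. Two such identifications
differ by a unitary that permutes copies of the same~$p_x$. This
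unitary has finite order, hence finite spectrum, and so it lies in
$U_0(p_{m+n})$. Thus the identification is unique up to homotopy.

For each relation $\lambda\colon s\to t$, choose a unitary
$u_\lambda\colon p_s\to p_t$. To the move $\lambda+n$, assign the
homotopy class of the unitary
$u_\lambda\oplus1\colon p_{s+n}\to p_{t+n}$. Both sides of
\eqref{Eq:Square} are sent to the class of
$u_\lambda\oplus u_{\lambda'}\oplus1$. We thus obtain a functor from
$\cG(P)$ to the groupoid of homotopy classes of unitaries. It
converts translation by $n$ into direct sum with $1_{p_n}$, and hence
it converts $\oplus$ into direct sum.

Let $u\colon p_a\oplus p_c\to p_b\oplus p_c$ and
$u'\colon p_a\oplus p_{c'}\to p_b\oplus p_{c'}$ represent the images
of $f$ and~$f'$. The arrow $f\oplus(f')^{-1}$ begins and ends at
$a+b+c+c'$, and its image is the class of the unitary $w_0$ of
Proposition~\ref{P:Relative}. All of its net counts vanish. By
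Lemma~\ref{L:Stable}, there is a word $m$ such that
$w_0\oplus1_{p_m}$ is homotopic to the identity.
Proposition~\ref{P:Relative} now provides~$e$.
\end{proof}

\begin{corollary}\label{C:Com}
If $A$ is a C*-algebra of real rank zero, then $V(A)$ satisfies
\textup{(com)}.
\end{corollary}

\begin{proof}
Elements of $V(A)$ satisfying \eqref{Eq:Five} define a homomorphism
$M(P_0)\to V(A)$. In each of the paths \eqref{Eq:Long} and
\eqref{Eq:Short}, the relations $\xi$ and $\eta$ have net count $0$,
and each $\omega_i$ has net count~$1$. Apply Theorem~\ref{T:Catalyst}
with $c'=x_1+y_1$.
\end{proof}

\begin{theorem}\label{T:Main}
There are countable simple conical refinement monoids that are not
isomorphic to $V(A)$ for any C*-algebra $A$ of real rank zero. Such a
monoid can be chosen so that all of its elements are finite and its
ordered Grothendieck group is $(\QQ,\QQ^+)$. It can also be chosen to
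contain both a nonzero finite element and an infinite element.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:Com}, neither of the monoids $M$, $M'$ of
Theorem~\ref{T:Monoids} has the form $V(A)$ with $A$ of real rank
zero. Every element of $M$ is finite because $\mu$ is positive on
nonzero elements. In $M'$, the element $c$ is finite and $2c$ is
infinite.
\end{proof}

\begin{remark}
Condition (com) is a first-order sentence, and it passes to direct
limits, direct products, and retracts. Hence our examples cannot be
obtained from monoids of algebras of real rank zero by any of these
operations, nor are they elementarily equivalent to such monoids. By
contrast, Wehrung~\cite[Section~4.8]{WeBook} has shown that every
countable conical refinement monoid is the type monoid of a Boolean
inverse semigroup. Thus there are simple type monoids that no
C*-algebra of real rank zero realizes.
\end{remark}

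\begin{remark}
The monoids $M$ and $M'$ are not separative. Indeed, in a simple
separative monoid, two nonzero elements that have a catalyst are
equal \cite[Lemma~2.1]{AGOP}, and then $e=0$ would be a catalyst for
$(a,b)$. Theorem~\ref{T:Main} therefore gives no information on the
realization of separative monoids. We also do not know whether $M$
or $M'$ is realized by a regular ring or an exchange ring. Our proof
of Corollary~\ref{C:Com} does not carry over to these rings: besides
Theorem~\ref{T:Lin}, it relies on the fact that in
Lemma~\ref{L:Feedback} the corresponding corners of $1-u$ and
$1-u^{-1}$ are adjoints of each other, and hence are invertible
together.
\end{remark}

\end{document}
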